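\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Fbar}{\overline{\mathcal F}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ob}{\mathrm{Ob}}

\title{Virtual moduli cycles of symplectic manifolds\\ by integration along fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Tian that the space of stable
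maps to any compact symplectic manifold carries an invariant virtual moduli
cycle. A single cohomology class replaces the patching of charts and the
passage to a group quotient. We then prove the composition law and the basic
properties of the resulting Gromov-Witten invariants.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Li and Tian proved that the space of stable maps to a compact symplectic
manifold $V$ carries a symplectically invariant rational homology class of the
expected dimension, and they used it to define the Gromov-Witten invariants.
These are Theorems 2.4 and 2.5 of [LT]. We give a short proof of both, in every
genus, with the gluing analysis included.

Suppose that the domain of a holomorphic map ranges over the fibers of a fixed
family $\cC\to B$, and that isomorphic maps are not identified. The resulting
space $Y_B$ is easy to treat. Adding a vector space $E$ of inhomogeneous terms
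to the equation gives a manifold $T$, in which $Y_B$ is the zero set of a map
$T\to E$. Thus $Y_B$ has a virtual cycle. The hard step is to pass from $Y_B$
to the moduli space $M$.

We make this step by integration. The fibers of $Y_B\to M$ are finite quotients
of complex manifolds. For a suitable $B$ we find a compactly supported
cohomology class $\eta$ on $Y_B$ with integral $1$ along every fiber, and we cap
it with the virtual cycle of $Y_B$. Fubini's theorem shows that the result is
independent of $B$ and $\eta$. The class $\eta$ exists because the space of
embeddings of a curve in a large projective space is, after two small
modifications, rationally highly connected.

For semi-positive manifolds the invariants are due to Ruan and Tian [RT1],
[RT2]. Other general constructions include [FO], [Ru], [Sie], [HWZ] and [Pa];
see also [CM], [IP]. The simplest that we know, and the closest to ours, is by
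the global Kuranishi charts of Abouzaid, McLean and Smith [AMS1], [AMS2] and of
Hirschi and Swaminathan [HS], with the axioms proved in [Hi]. It presents $M$ as
the quotient of a zero set by a compact Lie group. This requires equivariant
perturbations, obstruction bundles, further equations which fix a holomorphic
line bundle and a unitary frame of its sections, and a comparison of different
charts. None of these is needed below, and neither are slices, multisections, or
the relative smoothness of gluing [Sw] which is used in [HS].

Several ingredients are borrowed. Taking a space of projectively embedded curves
as the base comes from [AMS1], [AMS2], [HS], and the line bundle that we use
goes back to [BM], [Sie]. That topological manifolds and Thom classes suffice is
the point of view of [Pa]. We work over the stack of all nodal curves, and
organize the proof of the axioms, as Behrend does [Be]. The connectivity
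argument is in the spirit of Segal [Se] and Totaro [To], and $\eta$ plays the
part of a gauge-fixing form in physics. The gluing proof is a shortened form of
the usual one [LT], [MS], [Sik]. In particular, the splitting of a neck in
Lemma 3.1 is found in Sikorav's paper, and the metric and the approximate
solutions are essentially those of [LT]. What we believe to be new is the
definition of the cycle by means of $\eta$, and the proof that $\eta$ exists.

We quote Gromov compactness, linear elliptic theory, the formal properties of
sheaf cohomology, and classical facts on algebraic curves. We quote no gluing
theorem and no result on virtual cycles. We do not compare our cycle with those
of other constructions.

Section 1 contains the topology. In section 2 we deduce the main theorem from two
propositions, which are proved in section 3. Section 4 treats the composition
law and the basic properties.

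\tableofcontents

\section{Integration along fibers}

Throughout the paper, coefficients are rational unless indicated, cohomology is
sheaf cohomology, homology is singular, and dimensions of spaces are real. In
this section spaces are locally compact and Hausdorff, and manifolds are
topological, oriented and of even dimension.

\begin{defn}\label{1.1}
A \emph{trace} of even degree $r$ on a continuous map $f:X\to Z$ is a morphism
$Rf_!\QQ\to\QQ[-r]$ in the derived category of sheaves on $Z$.
\end{defn}

A trace gives maps $f_!:H_c^{j+r}(X)\to H_c^j(Z)$, which satisfy the projection
formula. Traces can be composed, and pulled back along any map $Z'\to Z$, and
$f_!$ commutes with restriction to closed subsets of $Z$. If $f$ is proper, then
$f_!$ also acts on ordinary cohomology and commutes with every base change. We
use three standard facts ([KS, Chapters II, III], [FM]).

\begin{enumerate}
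\item[(T1)] (Fubini) Let $f:X\to Z$ and $f':X'\to Z$ have traces. Give the
projections $p,p'$ of $X\times_ZX'$ to $X,X'$ the pulled back traces. Then
$f_!p_!=f'_!p'_!$, and for compactly supported $\alpha,\alpha'$,
\[
p_!(\alpha\times\alpha')=\alpha\cup f^*f'_!\alpha',\qquad
p'_!(\alpha\times\alpha')=f'^*f_!\alpha\cup\alpha'.
\]
\item[(T2)] A continuous map $f:X\to Z$ of manifolds has a \emph{canonical}
trace of degree $\dim X-\dim Z$, for which Poincar\'e duality turns $f_!$ into
$f_*$. Canonical traces are preserved by composition, and by any base change
which locally replaces $f$ by $f\times\mathrm{id}_{\CC^m}$, compatibly with
orientations. For the inclusion of a closed submanifold, and for its pullbacks,
$f_!$ is multiplication by the Thom class.
\item[(T3)] Suppose that $H^j_c(f^{-1}(z))=0$ for all $z$ and all $j>r$. Then a
trace of degree $r$ is the same as a homomorphism $R^rf_!\QQ\to\QQ$. This is a
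collection of functionals on the stalks $H^r_c(f^{-1}(z))$ which takes local
sections to locally constant functions. The canonical trace of a submersion is
given by integration, and a local homeomorphism has the trace given by
summation.
\end{enumerate}

Let $\pi:Y\to M$ have a trace of degree $r$, with $M$ compact. We call
$\eta\in H^r_c(Y)$ a \emph{unit class} if $\pi_!\eta=1$ in $H^0(M)$. This
condition can be checked one fiber at a time.

\begin{theorem}\label{1.2}
Let $M$ be compact. Suppose that for each $l\ge0$ we are given a map
$\pi:Y\to M$ with a trace of degree $r$, where $Y$ and $r$ depend on $l$, such
that
\begin{enumerate}
\item[(i)] $Y$ embeds locally in Euclidean spaces;
\item[(ii)] for every fiber $F$, the trace $H^r_c(F)\to\QQ$ is bijective, and
$H_c^j(F)=0$ for all other $j\ge r-l$.
\end{enumerate}
Then $Y$ has a unit class when $l$ is large.
\end{theorem}

\begin{proof}
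We first show that $M$ has finite cohomological dimension. Fix one of the maps
$\pi$, a point $m\in M$, and a class of trace $1$ on $\pi^{-1}(m)$. This class
is supported in a relatively compact open set $U\subset Y$, which has finite
cohomological dimension by (i). By continuity of cohomology, the class extends
to $\eta_K\in H^r_c(U\cap\pi^{-1}K)$ for some compact neighborhood $K$ of $m$.
The function $\pi_!\eta_K$ is locally constant, so we may take it to be $1$. For
every sheaf $\mathcal G$ of vector spaces on $K$, the map
\[
H^j(K,\mathcal G)\to H_c^{j+r}(U\cap\pi^{-1}K,\pi^*\mathcal G),\qquad
a\mapsto\pi^*a\cup\eta_K,
\]
has the left inverse $\pi_!$. Hence $K$ has finite cohomological dimension. By
the Mayer-Vietoris sequence, so has $M$.

Now let $l$ be at least this dimension, and consider the Leray spectral sequence
$H^i(M,R^j\pi_!\QQ)\Rightarrow H_c^{i+j}(Y)$. Its top row is $j=r$, where
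$R^r\pi_!\QQ=\QQ$, and its edge map is $\pi_!$. The differentials of the section
$1$ lie in subquotients of $H^{j+1}(M,R^{r-j}\pi_!\QQ)$, $j\ge1$. These groups
vanish for $j\le l$ by (ii), and for $j>l$ by the choice of $l$. So $1$ is in
the image of $\pi_!$.
\end{proof}

\section{Gromov-Witten invariants}

Let $(V,\omega)$ be a compact symplectic manifold of dimension $2n$, with a
compatible almost complex structure $J$. Fix $g,k\ge0$ and $A\in H_2(V,\ZZ)$,
and put
\[
d=2c_1(V)(A)+2k+(2n-6)(1-g).
\]

A \emph{curve} is a compact connected nodal curve $C$ of arithmetic genus $g$
with distinct smooth marked points $x_1,\dots,x_k$. A component is
\emph{unstable} if $K_C(\sum x_i)$ has degree $\le0$ on it, where $K_C$ is the
dualizing sheaf. A \emph{family} is a holomorphic family $\cC\to B$ of curves
over a complex manifold. We refer to it by its base, and put
$r_B=\dim B-(6g-6+2k)$. Continuous maps $u_i:C_{b_i}\to V$ \emph{converge} to
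$u:C_b\to V$ if $b_i\to b$ and the graphs converge in $\cC\times V$. All spaces
of maps below carry this topology of uniform convergence.

As in [LT], $\Fbar=\Fbar_A(V,g,k)$ consists of the isomorphism classes of
continuous maps $C\to V$ of class $A$ which are nonzero in $H_2(V,\QQ)$ on each
unstable smooth rational component. A sequence converges in $\Fbar$ if it has
convergent representatives. Stabilization and evaluation give maps
$\st:\Fbar\to\Mbar_{g,k}$ and $\ev:\Fbar\to V^k$, where $\Mbar_{g,k}$ is a point
if $2g+k<3$.

Approximating $\omega$ and rescaling, choose an integral symplectic form
$\Omega$ which tames $J$. Call a continuous map \emph{positive} if its
$\Omega$-area is $\ge0$ on every component and $>0$ on the unstable ones. This
is an open condition, since both the area and the degree of $K_C(\sum x_i)$ add
up when components merge. A positive map of class $A$ defines a point of
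$\Fbar$. A $J$-holomorphic map is positive exactly when it is stable, that is,
has finitely many automorphisms.

A family is \emph{versal} if it is smooth over the stack of all curves, or
equivalently if its Kodaira-Spencer map is everywhere onto. We use the following
classical facts; see [ACG, Chapters X, XI], [Be] for the first two and [Gr],
[FO] for the third.

\begin{enumerate}
\item[(C1)] There are countably many versal families which together contain
every curve. If $B$ is versal and $B'$ is any family, the triples
$(b,b',\sigma)$, with $\sigma:C_b\to C_{b'}$ an isomorphism, form a complex
manifold $B*B'$, over which the two families are identified. The map
$B*B'\to B'$ is a submersion with fibers of dimension $r_B$.
\item[(C2)] For two families of stable curves, the space of such triples is
proper over $B\times B'$.
\item[(C3)] If $J_i\to J$ smoothly, a sequence of stable $J_i$-holomorphic maps
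of bounded area has a subsequence which converges, in some versal family, to a
stable $J$-holomorphic map.
\end{enumerate}

For a family $B$, let $Y_B$ be the space of pairs $(b,u)$, where $u:C_b\to V$ is
a stable $J$-holomorphic map of class $A$. A \emph{perturbation space} is a
finite dimensional complex vector space $E$ with a complex linear map
$v\mapsto\nu_v$ to the smooth sections of
$\mathrm{Hom}^{0,1}(T_{\cC/B},TV)$ over $\cC\times V$ which vanish near the
nodes and marked points. Let $T_E$ be the space of triples $(b,u,v)$ such that
$u:C_b\to V$ is positive of class $A$ and smooth on each branch,
\begin{equation}
\dbar_Ju=\nu_v(\cdot,u),\tag{2.1}
\end{equation}
and the linearization of (2.1) in $(u,v)$ is onto. Let $Y_E\subset T_E$ be the
zero set of $v$. The elements of $E$ are not required to have any symmetry.

\begin{proposition}\label{2.1}
The space $T_E$ is open in the space of all solutions of (2.1). It is a
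naturally oriented topological manifold of dimension $d+r_B+\dim E$, and
$T_E\to B$ is locally a projection $B\times\CC^m\to B$, compatibly with the
usual orientations of the fibers. If $E=E'\oplus E''$, then near each point of
$T_{E'}$ the map $T_E\to B\times E''$ is a projection as well, compatibly with
the orientation of $T_{E'}$. All this also holds if $J$ depends smoothly on $b$.
\end{proposition}

The proof is given in section 3. It follows that $Y_E$ is open in $Y_B$. The
cokernel of the linearized operator at a point of $Y_B$ is spanned by finitely
many smooth forms supported away from the special points, and these extend to
$\cC\times V$. Taking direct sums, we see that each compact subset of $Y_B$ lies
in some $Y_E$. So $Y_B$ is locally compact, it embeds locally in Euclidean
spaces, and $H_c^*(Y_B)=\varinjlim H_c^*(Y_E)$.

Give $i:Y_E\to T_E$ the trace pulled back from $\{0\}\to E$, and consider
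\begin{equation}
H^j_c(Y_E)\xrightarrow{\ i_!\ }H_c^{j+\dim E}(T_E)\cong H_{d+r_B-j}(T_E)
\longrightarrow H_{d+r_B-j}(\Fbar).\tag{2.2}
\end{equation}

\begin{lemma}\label{2.2}
The maps (2.2) define a homomorphism $e_B:H_c^j(Y_B)\to H_{d+r_B-j}(\Fbar)$. If
a family $B'$ is induced by a holomorphic map $h:B'\to B$, and $Y_{B'}\to Y_B$
is given the trace pulled back from $h$, then $e_{B'}=e_B\circ h_!$.
\end{lemma}

\begin{proof}
It suffices to compare $E'$ with $E=E'\oplus E''$. The space $T_{E'}$ is open in
the preimage of $E'$ in $T_E$. By Proposition 2.1 and (T2), the trace of
$T_{E'}\to T_E$ pulled back from $E'\to E$ is canonical. Factoring
$\{0\}\to E$ through $E'$ now gives the first claim.

For the second, use on $B'$ the pullback of a perturbation space on $B$. The
manifold for $B'$ is then $T_E\times_BB'$. The pulled back trace of its map to
$T_E$ is again canonical, and it commutes with $i_!$ by (T1).
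\end{proof}

Shrinking $T_E$ around $Y_E$ does not change (2.2), so $e_B$ is independent of
$\Omega$.

Let $M$ be the set of isomorphism classes of stable $J$-holomorphic maps of
class $A$. Give it the quotient topology from the maps $\pi:Y_B\to M$, for all
versal $B$.

\begin{lemma}\label{2.3}
If $B$ is versal and $B'$ is any family, then $q:Y_{B*B'}\to Y_B\times Y_{B'}$
is proper. The space $M$ is compact and Hausdorff.
\end{lemma}

\begin{proof}
Let $(b_i,u_i)\to(b,u)$ and $(b_i',u_i')\to(b',u')$, with
$u_i=u_i'\circ\sigma_i$. We must find a convergent subsequence of the
$\sigma_i$. Choose three points on each nonconstant component of $u$ and of
$u'$, and call them $z_j$ and $z_j'$. We arrange that their images in $V$ are
distinct, and differ from the images of all nodes, marked points and constant
components of both maps. Extend these points to local sections. Along a
subsequence, $\sigma_i(z_j(b_i))\to w_j'$ and
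$\sigma_i^{-1}(z_j'(b_i'))\to w_j$. Since $u'(w_j')=u(z_j)$ and
$u(w_j)=u'(z_j')$, the points $z_j,w_j$ are distinct, smooth and unmarked, and
so are the $w_j',z_j'$. They make $C_b$ and $C_{b'}$ stable. Now apply (C2) with
these points added.

For versal $B$ and $B'$, both projections of $Y_{B*B'}$ are open by (C1). Hence
each $\pi$ is open. The image $Y_B\times_MY_{B'}$ of $q$ is closed, so $M$ is
Hausdorff. It is second countable by (C1), and therefore compact by (C3).
\end{proof}

Let $B$ be versal and $m=[C,u]\in M$. The isomorphisms of $C$ with fibers of $B$
form a complex manifold $F_C$ of dimension $r_B$. Lemma 2.3, with $B'$ a point,
gives $\pi^{-1}(m)=F_C/\Aut(u)$. Pulling back to $F_C$ and integrating defines a
functional on $H_c^{r_B}(\pi^{-1}(m))$.

\begin{lemma}\label{2.4}
These functionals form a trace on $\pi$. If $B,B'$ are versal,
$\alpha\in H_c^*(Y_B)$ and $\alpha'\in H_c^*(Y_{B'})$, then
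\begin{equation}
e_B(\alpha\cup\pi^*\pi'_!\alpha')=e_{B'}(\pi'^*\pi_!\alpha\cup\alpha').\tag{2.3}
\end{equation}
\end{lemma}

\begin{proof}
The projection $p':Y_{B*B'}\to Y_{B'}$ is a base change of a submersion, and its
trace is integration over the manifolds $F_C$. It factors as the proper map $q$
followed by $\pr':Y_B\times_MY_{B'}\to Y_{B'}$. Thus our functionals, pulled
back to $Y_{B'}$, are the stalks of the sheaf homomorphism
\[
\pi'^*R^{r_B}\pi_!\QQ=R^{r_B}\pr'_!\QQ\xrightarrow{\ q^*\ }R^{r_B}p'_!\QQ
\longrightarrow\QQ .
\]
So they take a local section to a function which is locally constant on every
$Y_{B'}$, and hence on $M$. By (T3) they form a trace, and $\pr'_!=p'_!q^*$.

Put $\gamma=q^*(\alpha\times\alpha')$. By (T1),
$p'_!\gamma=\pi'^*\pi_!\alpha\cup\alpha'$. By Lemma 2.2, the right side of (2.3)
is therefore $e_{B*B'}(\gamma)$. By symmetry, so is the left side.
\end{proof}

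We also need a version with a parameter. Let $J_s$, $s\in S=\PP^1$, be a smooth
family of almost complex structures tamed by $\Omega$. We then replace each
$Y_B$ by the space $Y_{B\times S}$ of triples $(b,s,u)$ with $u$ a stable
$J_s$-holomorphic map, and $M$ by the space $M_S$ of pairs $(s,[u])$. The fibers
of $\pi$ are as before, and the three lemmas hold with the same proofs.

\begin{proposition}\label{2.5}
There is a versal family $B$ for which $\pi:Y_B\to M$ has a unit class. The same
is true for $Y_{B\times S}\to M_S$.
\end{proposition}

This too is proved in section 3. We can now prove the main theorem, which is
Theorem 2.4 of [LT].

\begin{theorem}\label{2.6}
Let $B$ be versal and let $\eta$ be a unit class on $Y_B$. Then
\[
e_A(V,g,k)=e_B(\eta)\in H_d(\Fbar_A(V,g,k),\QQ)
\]
is independent of $B$ and $\eta$, and is unchanged under deformations of
$(\omega,J)$. Consequently
\[
\rho^V_{A,g,k}:H^*(\Mbar_{g,k},\QQ)\to H_*(\Fbar_A(V,g,k),\QQ),\qquad
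\beta\mapsto e_A(V,g,k)\cap\st^*\beta,
\]
is a symplectically invariant homomorphism with
$\rho^V_{A,g,k}(\alpha\cup\beta)=\rho^V_{A,g,k}(\alpha)\cap\st^*\beta$. If
$A=0$, its values lie in $\tau_*H_*(\Mbar_{g,k}\times V,\QQ)$, where $\tau$ is
the inclusion of the constant maps.
\end{theorem}

\begin{proof}
For unit classes $\eta$ and $\eta'$, formula (2.3) reads
$e_B(\eta)=e_{B'}(\eta')$. So the class depends only on $J$.

Taming is an open condition. Hence any path $(\omega_t,J_t)$ can be cut into
finitely many pieces, on each of which one form $\Omega$ tames every $J_t$. Map
$S$ smoothly onto such a piece, and take a unit class $\eta$ on
$Y_{B\times S}$. Its restriction $\eta_s$ is a unit class for $J_s$. Lemma 2.2,
applied to $B\times\{s\}\to B\times S$, gives
\[
e_B(\eta_s)=e_{B\times S}(\eta\cup[s]),
\]
where $[s]\in H^2(S)$ is dual to a point. The right side is independent of $s$.

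Finally let $A=0$. If $2g+k<3$, then $M$ is empty and the class is zero.
Otherwise $Y_E$ consists of constant maps, and all domains in $T_E$ are stable.
After shrinking $T_E$, extend the value of the constant map to a continuous map
$\kappa:T_E\to V$, with each $u$ taking values in a small ball about $\kappa$.
The homotopy $\exp_\kappa(t\exp_\kappa^{-1}u)$ deforms $T_E\to\Fbar$ to a map
which factors through $\tau$. So $e_0(V,g,k)$ and its cap products lie in the
image of $\tau_*$.
\end{proof}

For $\beta\in H^*(\Mbar_{g,k})$ and $\alpha=\alpha_1\times\dots\times\alpha_k\in
H^*(V^k)$, the Gromov-Witten invariant is
\[
\Psi_{A,g,k}(\beta;\alpha)=\langle\st^*\beta\cup\ev^*\alpha,\ e_A(V,g,k)\rangle .
\]
Let $\varphi:\Mbar_{g,k+1}\to\Mbar_{g,k}$ forget the last point, and let
\[
\sigma:\Mbar_{g_1,k_1+1}\times\Mbar_{g_2,k_2+1}\to\Mbar_{g,k},\qquad
\theta:\Mbar_{g-1,k+2}\to\Mbar_{g,k}
\]
be the gluing maps of stable curves. Their Gysin maps are formed with the
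orbifold fundamental classes. Write the dual of the diagonal
$\Delta\subset V\times V$ as $\sum_i\gamma_i\times\gamma^i$. The next theorem
spells out Theorem 2.5 of [LT] (cf. [KM], [RT2]).

\begin{theorem}\label{2.7}
The $\Psi_{A,g,k}$ are invariant under deformations of $\omega$ and have the
following properties, where $2g+k\ge3$ in (2)--(4).
\begin{enumerate}
\item[(1)] They are equivariant, in the graded sense, under permutations of the
marked points. They vanish unless $\deg\beta+\deg\alpha=d$, and unless
$\omega(A)>0$ or $A=0$.
\item[(2)] For $\gamma\in H^2(V)$,
\begin{align*}
\Psi_{A,g,k+1}(\beta;\alpha\times1)&=\Psi_{A,g,k}(\varphi_!\beta;\alpha),\\
\Psi_{A,g,k+1}(\varphi^*\beta;\alpha\times\gamma)&=\gamma(A)\,\Psi_{A,g,k}(\beta;\alpha).
\end{align*}
For $A\ne0$ these also hold when $2g+k<3$, with $\beta=1$ and $\varphi_!1=0$.
\item[(3)] With $\pm$ the sign of the permutation of the graded arguments,
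\begin{align*}
\Psi_{A,g,k}(\theta_!\beta;\alpha)&=\sum_i\Psi_{A,g-1,k+2}(\beta;\alpha\times\gamma_i\times\gamma^i),\\
\Psi_{A,g,k}(\sigma_!(\beta_1\times\beta_2);\alpha'\times\alpha'')
&=\sum_{A_1+A_2=A}\sum_i\pm\Psi_{A_1,g_1,k_1+1}(\beta_1;\alpha'\times\gamma_i)\\
&\hspace{7em}\cdot\Psi_{A_2,g_2,k_2+1}(\beta_2;\gamma^i\times\alpha'').
\end{align*}
\item[(4)] Let $\Ob$ be the bundle over $\Mbar_{g,k}\times V$ with fibers
$H^1(C,\mathcal O)\otimes T_yV$. Then
\[
\Psi_{0,g,k}(\beta;\alpha)=\int_{\Mbar_{g,k}\times V}
\bigl(\beta\times(\alpha_1\cup\dots\cup\alpha_k)\bigr)\cup c_{\rm top}(\Ob).
\]
\end{enumerate}
\end{theorem}

The proof occupies section 4.

\section{The proof of Propositions 2.1 and 2.5}

We begin with Proposition 2.1, which is local. Fix $b_0\in B$ and shrink $B$
around it as needed. The letter $c$ denotes constants independent of $b$.

Near a node of $C_{b_0}$ the family has an equation $xy=t(b)$, so that $C_b$
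contains a neck $N_t=\{xy=t,\ |x|,|y|<2\}$ with $|t|\le1$. An object on $\cC$ is
called smooth if near the nodes it is smooth in $(x,y,b)$. Choose a smooth
conformal metric on the fibers which equals $|dx|^2+|dy|^2$ on the necks. Then
smooth $1$-forms on $\cC$ are uniformly bounded on the fibers.

Let $W$ be a smooth Hermitian bundle on $\cC$, with a connection $\nabla$ which
is trivial on the necks, and put $\dbar=\nabla^{0,1}$. We use sections of class
$W^{1,4}$ over $C_b$, continuous across the nodes, and $(0,1)$-forms of class
$L^4$.

\begin{lemma}\label{3.1}
For every section $\xi$ over $C_b$,
\[
\|\xi\|_{C^{1/2}}+\|\xi\|_{1,4}\le c\,(\|\dbar\xi\|_4+\|\xi\|_4),
\]
where the H\"older norm refers to the distance in $\cC$.
\end{lemma}

\begin{proof}
Outside the regions $|x|,|y|<1$ this is the interior elliptic estimate. On the
half $|x|\ge|y|$ of a neck the metric lies between $|dx|^2$ and $2|dx|^2$, and
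similarly on the other half. Write $\dbar\xi=a(x)\,d\bar x+a'(y)\,d\bar y$, where
the two terms are the restrictions to the halves, extended by zero. By the
Calder\'on-Zygmund inequality, the Cauchy transforms $f_1,g_1$ of $a,a'$ are
bounded in $W^{1,4}$ on the disc of radius $2$ by $c\|\dbar\xi\|_4$.

The function $\xi-f_1(x)-g_1(y)$ is holomorphic on $N_t$, so its Laurent
expansion writes it as a sum $f_2(x)+g_2(y)$ of two power series. Estimate their
coefficients by Cauchy's formula on $3/2<|x|<2$ and on $3/2<|y|<2$. We obtain
$\xi=f_3(x)+g_3(y)$, where $f_3,g_3$ are bounded in $W^{1,4}$ on the unit disc by
$c(\|\dbar\xi\|_4+\|\xi\|_4)$. Morrey's inequality on the disc gives the
H\"older bound. Since $x$ is injective and conformal on the branch where it is
nonconstant, and does not increase lengths, pulling back by $x$ does not
increase the $L^4$ norm of a $1$-form. The same holds for $y$. This gives the
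bound on $\nabla\xi$.
\end{proof}

By the Arzel\`a-Ascoli theorem we get the following.

\begin{enumerate}
\item[$(*)$] If $b_i\to b$ and the sections $\xi_i$ over $C_{b_i}$ are bounded
in $W^{1,4}$, then a subsequence converges uniformly, and weakly in $W^{1,4}$
away from the nodes, to a section $\xi$ over $C_b$ with
$\|\xi\|_{1,4}\le\liminf\|\xi_i\|_{1,4}$.
\end{enumerate}

We recall the usual orientation. Let $L:W^{1,4}\oplus E\to L^4\oplus\CC^m$ be an
invertible real operator which differs from $(\xi,v)\mapsto(\dbar\xi,0)$ by a
compact operator. Its \emph{sign} is the Leray-Schauder degree of $L_1^{-1}L$,
where $L_1$ is any complex linear operator of the same kind. The sign is locally
constant in $L$, and is unchanged by a block triangular extension by a complex
linear isomorphism. If $L=(D,\lambda)$, we orient $\ker D$ so that
$\lambda:\ker D\to\CC^m$ has the sign of $L$.

Consider now operators $L_b=(D_b,\lambda)$ of the form
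\begin{align*}
D_b(\xi,v)&=\dbar\xi+(a\xi)^{0,1}-\mu(v),\\
\lambda(\xi,v)&=\Lambda\bigl(\xi(z_1(b)),\dots,\xi(z_l(b)),v\bigr).
\end{align*}
Here $a$ is a smooth $1$-form on $\cC$ with values in $\mathrm{End}_\RR W$, and
$\mu$ is a complex linear map from $E$ to smooth $(0,1)$-forms. The $z_j$ are
sections of $\cC$ along which $W$ is trivialized, and $\Lambda$ is a fixed real
linear map.

\begin{lemma}\label{3.2}
Suppose that $L_{b_0}$ is invertible. Then for $b$ near $b_0$, $L_b$ is
invertible, $\|L_b^{-1}\|\le c$, and $L_b$ has the sign of $L_{b_0}$.
\end{lemma}

\begin{proof}
By Riemann-Roch, every $L_b$ has index zero. If the first two claims fail, there
are $b_i\to b_0$ and unit vectors $(\xi_i,v_i)$ with $L_{b_i}(\xi_i,v_i)\to0$.
A limit given by $(*)$ lies in $\ker L_{b_0}$, so it is zero. Then
$\|\xi_i\|_\infty$, $v_i$ and $\|\dbar\xi_i\|_4$ tend to zero along a
subsequence, which contradicts Lemma 3.1. This argument is uniform over compact
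families of pairs $(a,\Lambda)$.

For the sign, let $D_b^s$ be obtained by replacing $a$ by $sa$, $0\le s\le1$.
Adding a summand to $E$, and its coordinates to $\lambda$, changes no signs. So
we may assume that $m>0$ and that every $D^s_{b_0}$ is onto. Composing $\Lambda$
with a reflection, we may assume that $L_{b_0}$ has sign $+1$. Add points $z_j$
until the evaluation is injective on every $\ker D^s_{b_0}$. The maps $\Lambda$
which restrict to orientation preserving isomorphisms on these kernels form a
bundle over $[0,1]$ with connected fibers. Choose a section $\Lambda^s$ with
$\Lambda^1=\Lambda$ and $\Lambda^0$ complex linear. For $b$ near $b_0$ the
resulting operators $L^s_b$ are all invertible, and $L_b^0$ is complex linear.
So $L_b$ has sign $+1$.
\end{proof}

\begin{proof}[Proof of Proposition 2.1]
Let $(b_0,u_0,v_0)\in T_E$. Choose any smooth extension $f:\cC\to V$ of $u_0$.
To obtain one, embed $V$ in a Euclidean space, use
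$u_0(x,0)+u_0(0,y)-u_0(0,0)$ near each node, patch, and retract to $V$.

Put $W=f^*TV$ and write $u=\exp_f\xi$. Identify $u^*TV$ with $W$ by complex
linear parallel transport. Then (2.1) becomes
\[
\Phi_b(\xi,v):=\bigl(P(\xi)\nabla\xi+Q(\xi,v)\bigr)^{0,1}=0 .
\]
Here $P$ is an endomorphism of $W$ with $P(0)=1$, and $Q$ is a $W$-valued
$1$-form on $\cC$. Both are smooth functions of the point of $\cC$, the value of
$\xi$, and $v$. By Lemma 3.1, the second derivative of
$\Phi_b:W^{1,4}\oplus E\to L^4$ is bounded, uniformly in $b$, on a ball of fixed
radius about $(0,v_0)$. Moreover
\[
\epsilon(b):=\|\Phi_b(0,v_0)\|_4\to0\quad\text{as } b\to b_0,
\]
because $\Phi_b(0,v_0)$ is bounded and tends to zero away from the nodes, while
small neighborhoods of the nodes have small area.

The derivative $D_b$ of $\Phi_b$ at $(0,v_0)$ has the form considered above, and
$D_{b_0}$ is onto. Its kernel has dimension
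$2m=\dim E+2c_1(V)(A)+2n(1-g)$. Choose $\lambda$ so that $L_{b_0}$ is
invertible, and put
\[
G_b(\xi,v)=\bigl(\Phi_b(\xi,v),\ \lambda(\xi,v-v_0)\bigr).
\]
By Lemma 3.2 there is a $\delta>0$, independent of $b$, such that
$\|L_b^{-1}dG_b-1\|\le\frac12$ on the closed $\delta$-ball about $(0,v_0)$. By
the contraction principle, $G_b$ is injective on this ball, its inverse is
uniformly Lipschitz, and its image contains a ball of fixed radius about
$G_b(0,v_0)$. Hence for $(b,w)$ near $(b_0,0)$ in $B\times\CC^m$, the equation
$G_b=(0,w)$ has exactly one solution $\zeta(b,w)$ in the ball. It is smooth in
$w$, and the linearization of (2.1) there is onto. It is continuous in $(b,w)$,
since any limit given by $(*)$ lies in the closed ball and solves the limiting
equation.

Conversely, let $\Phi_b(\xi,v)=0$ with $\|\xi\|_\infty$ and $|v-v_0|$ small. The
equation gives
\[
\|\dbar\xi\|_4\le c\,\bigl(\|\xi\|_\infty\|\nabla\xi\|_4+\|\xi\|_\infty+|v-v_0|\bigr)
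+\epsilon(b).
\]
Insert this in Lemma 3.1 and absorb the first term. It follows that $(\xi,v)$
lies in the $\delta$-ball. Thus $\zeta$ parametrizes all solutions near
$(b_0,u_0,v_0)$. Its inverse $(b,\lambda)$ is continuous, so it is a chart.

Next, precompose $dG_b(\xi,v)$ with multiplication by $P(\xi)^{-1}$ on
$W^{1,4}$. This gives invertible compact perturbations of $(\dbar,0)$, varying
continuously over the ball. They have the sign of $L_b$, which is that of
$L_{b_0}$. So $\lambda$ has one and the same sign on all nearby fibers of
$T_E\to B$. Orient the chart by this sign. The transition maps commute with the
projection to $B$ and preserve the orientations of the fibers, so they preserve
orientation.

Finally, at a point of $T_{E'}$ we may take $\lambda$ to consist of coordinates
for $T_{E'}$ together with the projection to $E''$. The operator $L_{b_0}$ is
then block triangular, and the remaining claim follows. Nothing changes if $J$
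depends on $b$.
\end{proof}

\begin{proof}[Proof of Proposition 2.5]
We may assume that $M$ is not empty. Let $\mathcal L$ be a complex line bundle
on $V$ with $c_1(\mathcal L)=[\Omega]$. For a stable map $u:C\to V$ put
\[
\mathcal L_u=\Bigl(K_C\bigl(\textstyle\sum x_i\bigr)\otimes u^*\mathcal L^{3}\Bigr)^{2g+1}.
\]
We regard it only as a topological line bundle. It has degree at least $2g+1$ on
every component, and its total degree $\ell$ is independent of $u$.

A holomorphic line bundle of degree at least $2p_a(Z)+1$ on every subcurve $Z$
is very ample [CFHR, Theorem 1.1], and has $H^1=0$ by Serre duality. Since
$p_a(Z)\le g$, this applies to every holomorphic line bundle which is
topologically isomorphic to $\mathcal L_u$. Such a bundle has $R=\ell+1-g$
independent sections.

\medskip\noindent\emph{The family.}
Let $N\ge R$, and let $H$ be the space of marked curves $C\subset\PP^N$ of
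degree $\ell$ with $H^1(C,\mathcal O(1))=0$. It is locally closed in the product
of a Hilbert scheme with $(\PP^N)^k$. The Euler sequence gives
$H^1(C,T\PP^N)=0$, so an embedding extends along every deformation of $C$. Hence
$H$ is a complex manifold and its family is versal. Let $B$ be the complement of
the zero section in the line bundle $\det H^0(C,\mathcal O(1))$ over $H$. It is
versal too.

Let $\tilde Y$ be the set of triples $(b,u,[\iota])$, where $(b,u)\in Y_B$ and
$[\iota]$ is a homotopy class of topological isomorphisms
$\mathcal O(1)|_{C_b}\to\mathcal L_u$. Isomorphisms and homotopies extend to
nearby fibers. So $\tilde Y$ is the \'etale space of a sheaf on $Y_B$, and
$\tilde Y\to Y_B$ is a local homeomorphism. Two classes $[\iota]$ differ by an
element of $H^1(C_b,\ZZ)$. This group injects into $H^1(C_{b'},\ZZ)$ for $b'$
near $b$, because the collapsing map $C_{b'}\to C_b$ is onto on $H_1$. Hence
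distinct classes stay distinct nearby, and $\tilde Y$ is Hausdorff.

Give $\tilde Y\to M$ the composite of summation and the trace of $\pi$. A unit
class on $\tilde Y$ pushes forward to a unit class on $Y_B$. So it suffices to
verify (ii) of Theorem 1.2 for $\tilde Y$, with $l=N-R$.

\medskip\noindent\emph{The fibers.}
The fiber of $\tilde Y$ over $[C,u]$ is $\tilde F/\Aut(u)$, where
$\tilde F=F_C\times_{Y_B}\tilde Y$. A point of $\tilde F$ consists of an
embedding $\phi:C\to\PP^N$, a nonzero element of
$\det H^0(\phi^*\mathcal O(1))$, and a class $[\iota]$.

Consider the isomorphism classes of holomorphic line bundles on $C$ equipped
with a homotopy class of topological isomorphisms to $\mathcal L_u$. By the
exponential sequence
\[
0\to H^1(C,\ZZ)\to H^1(C,\mathcal O)\to\mathrm{Pic}(C)\to H^2(C,\ZZ)\to0,
\]
they form the universal cover of a component of $\mathrm{Pic}(C)$, which is a
copy of $\CC^g$. The sections of a Poincar\'e bundle form a vector bundle of
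rank $R$ over this $\CC^g$, and we trivialize it. Let
\[
O\subset\CC^g\times(\CC^R)^{N+1}=\RR^r
\]
be the open set of $(N+1)$-tuples of sections which define an embedding. Then
$\tilde F=(O\times\CC^*)/\CC^*$, where scalars act with weight $1$ on the
sections and weight $R$ on the determinant. That is, $\tilde F$ is the quotient
of $O$ by the $R$-th roots of unity. In particular $r=r_B$.

By very ampleness, $O$ contains all tuples which span $\CC^R$. The other tuples
form a subvariety of complex codimension $N+2-R$. Hence
$H^j_c(O)=H^j_c(\RR^r)$ for $j\ge r-(N-R)$. Dividing by finite groups which
preserve the orientation does not change these rational groups, and integration
is nonzero on the top one. This proves (ii).

The same argument applies to $Y_{B\times S}\to M_S$.
\end{proof}

The proof of Theorem 2.6 is now complete.

\section{The composition law and the basic properties}

In this section we prove Theorem 2.7. For $\alpha\in H^*_c(Y_B)$, let
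$\int_B\alpha\in\QQ$ be the degree of the zero-dimensional part of
$e_B(\alpha)$. For $a\in H^*(M)$, put $\int_Ma=\int_B\pi^*a\cup\eta$, where
$\eta$ is a unit class. By (2.3),
\begin{equation}
\int_B\alpha=\int_M\pi_!\alpha\qquad\text{for every versal family } B.\tag{4.1}
\end{equation}
Since $\st$ and $\ev$ are defined on $T_E$, we have
$\Psi_{A,g,k}(\beta;\alpha)=\int_M\st^*\beta\cup\ev^*\alpha$. We omit obvious
pullbacks from the notation.

Deformation invariance and the first two assertions of (1) follow from Theorem
2.6. The last assertion of (1) holds because $M$ is otherwise empty.

Fix a versal $B$ with a unit class $\eta$, supported in $Y_E$. To each of the
maps $\psi=\varphi,\sigma,\theta$ we attach a proper holomorphic map
$h:B'\to B$.

For $\varphi$, let $B'=\cC$. It carries the family of $(k+1)$-pointed curves
obtained by inserting a sphere whenever the new point meets a special point.
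This family is versal [Be, Lemma 7].

For $\sigma$ or $\theta$, let $B'$ consist of the points $b$ together with a
node of $C_b$ and an ordering of its branches, such that normalizing the node
gives the type prescribed by $\psi$. The smoothing parameters of the nodes of a
versal family are part of a coordinate system. So $B'$ is a manifold, and the
normalized family over it is versal.

In each case the curves over $B'$ stabilize to the source of $\psi$, and
\begin{equation}
\st^*\psi_!\beta=h_!\,\st^*\beta\qquad\text{in } H^*(B).\tag{4.2}
\end{equation}
This is a statement about curves alone [Be, Propositions 3, 8, 9]: $\st$ is
flat, and $B'$ maps properly with degree one to the fiber product of $\st$ and
$\psi$. For the gluing maps, the reason is that the smoothing parameter of a
node of the stabilized curve is, up to a unit, the product of those of the chain
of nodes above it.

\begin{proof}[Proof of (2)]
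Let $M'$ be the moduli space with $k+1$ points. Pull $E$ back to the
$(k+1)$-pointed family over $B'$, and let $T'$ be the resulting manifold. The
perturbations vanish on the inserted spheres, so a solution of area zero on such
a sphere is constant there. Inserting a constant sphere changes neither the
kernel, nor the cokernel, nor the orientation of the linearization. Hence
$T_E\times_BB'$ is an open subset of $T'$. The proof of Lemma 2.2 then gives
$\int_{B'}=\int_B\circ\,h_!$ on $H_c^*(Y_E\times_BB')$.

Let $[C',u']\in M'$, and let $(C,u)$ be obtained by forgetting the last point
and stabilizing the map. An isomorphism $C\to C_b$ determines a point $b'$ over
$b$ and an isomorphism $C'\to C_{b'}$. This identifies $F_C$ with the part of
$F_{C'}$ lying over $Y_B\times_BB'$. So $h^*\eta$, extended by zero, is a unit
class for $M'$, and
\[
\int_{M'}a=\int_B h_!a\cup\eta\qquad(a\in H^*(M')).
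\]
The first formula now follows from (4.2), or from $h_!1=0$ if $2g+k<3$. The
second follows because $h_!$ takes the pullback of $\gamma$ at the last point to
its integral over the curve, which is $\gamma(A)$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $M'$ be the moduli space of stable maps from the normalized curves. In the
case of $\sigma$, it is the disjoint union of products $M_1\times M_2$ over the
decompositions $A=A_1+A_2$, and only finitely many are nonempty, by (C3).
Proposition 2.1 and Lemmas 2.2--2.4 did not use the connectedness of the curves.
A product of unit classes is a unit class, and for a product family with the
perturbation space $E_1\oplus E_2$ the manifold is $T_{E_1}\times T_{E_2}$. So
(4.1) holds for $M'$, and
\begin{equation}
\int_{M_1\times M_2}a_1\times a_2=\int_{M_1}a_1\cdot\int_{M_2}a_2 .\tag{4.3}
\end{equation}

Over $B'$ we have two families, the one induced by $h$ and the normalized one.
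Write $Y,T,\int_{B'}$ for the objects of the first, and $Y',T',\int'_{B'}$ for
those of the second, using the pullback of $E$ for both. Evaluate at the two new
marked points $y_1,y_2$. The preimage of $\Delta$ in $Y'$ is $Y$, and $T$ is
open in its preimage in $T'$. Let $M_\Delta$ be its preimage in $M'$. We write
$\Delta_!$ for the traces pulled back from $\Delta\to V\times V$.

Take a chart $\lambda$ for $T$, using the extension $f$ constructed in section
3, which is constant along the chosen node. Adjoining $\xi(y_1)-\xi(y_2)$ to
$\lambda$ gives a chart for $T'$ with the same sign, as the new operator is
block triangular. The added coordinate is the pullback of a local equation for
$\Delta$. So the trace of $T\to T'$ is canonical, and (T1) gives
$\int_{B'}=\int'_{B'}\circ\,\Delta_!$ on the classes supported in $Y\cap T$.

If $C$ is obtained by gluing $C'$, then $F_{C'}=F_C$. So $h^*\eta$ is a unit
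class for $Y\to M_\Delta$, with the trace restricted from $\pi':Y'\to M'$. By
(T1),
\[
\pi'_!\Delta_!h^*\eta=\Delta_!1=\sum_i\gamma_i\times\gamma^i\quad\text{on } M'.
\]
Using in turn (4.2) and Lemma 2.2, the previous paragraph, and (4.1), we get
\begin{align*}
\Psi_{A,g,k}(\psi_!\beta;\alpha)
&=\int_{B'}\beta\cup\alpha\cup h^*\eta
=\int'_{B'}\beta\cup\alpha\cup\Delta_!h^*\eta\\
&=\sum_i\int_{M'}\beta\cup\alpha\cup(\gamma_i\times\gamma^i).
\end{align*}
For $\theta$ this is the claim. For $\sigma$, apply (4.3).
\end{proof}

\begin{proof}[Proof of (4)]
Discard the unstable curves from $B$, so that $Y_B=B\times V$. Over $Y_E$ the
natural map $E\to\Ob$ is onto. Let $K$ be its kernel. After shrinking $T_E$, the
map $(b,\kappa)$ from the proof of Theorem 2.6 is a retraction $T_E\to Y_E$.
Pull $K$ back by it, and split $v=v_K+v_\perp$ orthogonally.

Near a point of $Y_E$, let $v_K^0$ be the projection of $v$ to the fiber of $K$
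at that point. Use the chart with $f$ constant and $\lambda=(\xi(z_1),v_K^0)$.
Its operator $L_{b_0}$ is complex linear. Compare a solution $(\xi,v)$ with the
constant solution $(\xi(z_1),0)$. Since $G_b^{-1}$ is uniformly Lipschitz, we get
$|v|\le c|v_K^0|$, and so $|v_K-v_K^0|\le\frac12|v_K^0|$ near the given point.
Thus, near $Y_E$, the section $v_K$ vanishes only on $Y_E$, and it pulls the
Thom class of $K$ back to that of the submanifold $Y_E\subset T_E$.

Deforming $v_\perp$ linearly to zero, we see that $v$ pulls the Thom class of
$E$ back to the Thom class of $Y_E$ times $c_{\rm top}(\Ob)$. Therefore
\[
\int_Ma=\int_{B\times V}a\cup c_{\rm top}(\Ob)\cup\eta
=\int_{\Mbar_{g,k}\times V}a\cup c_{\rm top}(\Ob),
\]
where the last two integrals are ordinary ones. The second equality is
integration along the fibers $F_C$ of the orbifold submersion
$B\to\Mbar_{g,k}$. This completes the proof of Theorem 2.7.
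\end{proof}

\end{document}
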